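\documentclass[11pt]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\numberwithin{equation}{section}

\begin{document}

\title[Biharmonic $\mathcal{C}$-parallel submanifolds: a short proof]
{A short proof of the classification of biharmonic integral
$\mathcal{C}$-parallel submanifolds of $N^7(c)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the classification of
$3$-dimensional proper-biharmonic integral $\mathcal{C}$-parallel
submanifolds of a Sasakian space form $N^7(c)$, due to Fetcu and
Oniciuc and completed by Sasahara. No earlier classification result
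is used. In the $7$-sphere we recover the parametric equations and
reduce the algebraic system of the flat case to two quadratic
equations.
\end{abstract}


\maketitle

\section{Introduction}

A map $\psi:M\to N$ between Riemannian manifolds is
\textit{biharmonic} if it is a critical point of
$E_2(\psi)=\frac12\int_M|\tau(\psi)|^2\,v_g$, where
$\tau(\psi)=\trace\nabla d\psi$. The notion goes back to Eells and
Sampson \cite{ES}, and Jiang \cite{J} showed that it amounts to the
equation
\begin{equation}\label{eq:jiang}
\tau_2(\psi)=\trace\nabla^2\tau(\psi)-\trace R^N(d\psi,\tau(\psi))d\psi=0.
\end{equation}
A non-minimal submanifold whose inclusion solves \eqref{eq:jiang} is
called \textit{proper-biharmonic}.

In Sasakian space forms the first classification results concerned
curves and surfaces (see, for example, \cite{FO1,I,S1}). Fetcu and
Oniciuc \cite[Theorems 4.2 and 5.1]{FO} then treated the
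$3$-dimensional integral $\mathcal{C}$-parallel submanifolds of
$N^7(c)$, by testing the biharmonic equation on the list of such
submanifolds given by Baikoussis, Blair and Koufogiorgos \cite{BBK}.
Sasahara \cite{S3} found that one lemma of \cite{BBK} is false and
that, as a result, some non-flat examples are missing from
\cite{FO}. The theorem to be proved is therefore the one of
\cite{FO} with Sasahara's corrections, which we specify in Remark
\ref{rem:compare}.

The proof in \cite{S3}, the only one of the corrected theorem that
we know, takes the flat case from \cite{FO}. In the non-flat case it
starts from a unit vector maximizing the cubic form and
distinguishes five configurations of the eigenvalues of the
corresponding shape operator. Using the proofs of five lemmas of
\cite{BBK} and explicit changes of basis, it shows that the
submanifold is $H$-umbilical, and it ends by applying the
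classification of biminimal $H$-umbilical submanifolds in \cite{S2}.

Our purpose is to remove this case analysis, together with the
dependence on \cite{BBK} and \cite{S2}. The tangent vector field
$\varphi H$ is parallel. In dimension $3$, therefore, either the
submanifold is flat or its curvature generates the rotations about
$\varphi H$. In the second case the cubic form, being parallel, is
invariant under these rotations and can be written down at once. A
maximizing vector is needed only in the flat case, where the Gauss
equation allows a single configuration of eigenvalues.

The ingredients are known. The holonomy invariance of the cubic form
underlies Naitoh's work \cite{N} on parallel Lagrangian submanifolds
(see also \cite{DLVW}), the parallelism of $\varphi H$ is recorded,
for example, in \cite[Section 2.2]{LX}, and the maximization argument
is that of Ejiri \cite{E}, also used in \cite{BBK}. The
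simplification comes from separating the cases by curvature before
choosing a basis.

Section 2 collects the structure equations, and in Section 3 we
compute the bitension field. The classification is proved in Section
4. Section 5, which is not needed for that proof, gives the
parametric equations in the $7$-sphere and determines the flat
examples for every $c$.

\medskip
\noindent\textbf{Conventions.} All objects are smooth, submanifolds
are connected, and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.
Throughout the paper
$$
\eps=\frac{c+3}{4}.
$$

\section{Preliminaries}

\subsection{Sasakian space forms}
Our reference for this subsection is \cite{B}. On a Sasakian
manifold $(N^{2n+1},\varphi,\xi,\eta,g)$ one has
$\varphi^2=-I+\eta\otimes\xi$, $d\eta(U,V)=g(U,\varphi V)$ and
$$
(\nabla^N_U\varphi)V=g(U,V)\xi-\eta(V)U,\qquad\nabla^N_U\xi=-\varphi U.
$$
If the $\varphi$-sectional curvature is a constant $c$, then $N$ is
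a \textit{Sasakian space form}, denoted by $N^{2n+1}(c)$. In this
case, for $U,V,W$ orthogonal to $\xi$,
\begin{equation}\label{eq:RN}
\begin{split}
R^N(U,V)W={}&\eps\{g(W,V)U-g(W,U)V\}+(\eps-1)\{g(W,\varphi V)\varphi U\\
&-g(W,\varphi U)\varphi V+2g(U,\varphi V)\varphi W\}.
\end{split}
\end{equation}

\subsection{Integral $\mathcal{C}$-parallel submanifolds}
A submanifold is \textit{integral} if $\eta$ vanishes on it. It is
moreover \textit{$\mathcal{C}$-parallel} if $\nabla^\perp B$ takes
its values in $\mathbb{R}\xi$, where $B$ is the second fundamental
form.

Let $M^n$ be an integral submanifold of $N^{2n+1}(c)$. Since $d\eta$
vanishes on $M$, the normal bundle is
$\varphi(TM)\oplus\mathbb{R}\xi$, and
$g(B(X,Y),\xi)=g(Y,\varphi X)=0$. We write $A_X$ for the shape
operator in the direction $\varphi X$. The formula for
$\nabla^N\varphi$ gives $A_YX=-\varphi B(X,Y)=A_XY$ and
\begin{equation}\label{eq:structure}
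\begin{gathered}
\nabla^N_XY=\nabla_XY+\varphi A_XY,\qquad\nabla^N_X\xi=-\varphi X,\\
\nabla^N_X\varphi Y=\varphi\nabla_XY-A_XY+g(X,Y)\xi.
\end{gathered}
\end{equation}
In particular, the \textit{cubic form} $S(X,Y,Z)=g(A_XY,Z)$ is
totally symmetric. By \eqref{eq:structure},
$$
(\nabla^\perp B)(X,Y,Z)=\varphi\big((\nabla_XA)_YZ\big)+S(X,Y,Z)\xi,
$$
so $M$ is $\mathcal{C}$-parallel exactly when $\nabla S=0$. For an
orthonormal pair $X,Y$, the Gauss equation gives the sectional
curvature
\begin{equation}\label{eq:gauss}
K(X,Y)=\eps+g(A_XX,A_YY)-|A_XY|^2.
\end{equation}

\subsection{Helices}
A unit speed curve in $N$ is a \textit{helix of order $r$} if there
are orthonormal fields $E_1,\dots,E_r$ along it, $E_1$ being its
velocity, and positive constants $\kappa_1,\dots,\kappa_{r-1}$ such
that $E_j'=-\kappa_{j-1}E_{j-1}+\kappa_jE_{j+1}$. Here
$\kappa_0=\kappa_r=0$ and the prime stands for $\nabla^N_{E_1}$. For
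$r=2$ we speak of a \textit{circle}, and for $r=3$ of a
\textit{helix}.

\section{The biharmonic equation in maximum dimension}

Let $M^n$ be an integral $\mathcal{C}$-parallel submanifold of
$N^{2n+1}(c)$. For a local orthonormal frame $\{X_i\}$ we put
$$
A_i=A_{X_i},\qquad T=\sum_iA_iX_i,\qquad Q=\sum_iA_i^2.
$$
The tension field of the inclusion is $nH=\varphi T$, and the
symmetry of $S$ gives
\begin{equation}\label{eq:TQ}
g(T,X)=\trace A_X,\qquad g(QX,Y)=\trace(A_XA_Y).
\end{equation}
As a contraction of $S$, the vector field $T$ is parallel. This
yields a direct proof of the following criterion of Fetcu and
Oniciuc.

\begin{proposition}\label{prop:bih}
The submanifold $M^n$ is proper-biharmonic if and only if
$$
T\neq0\quad\text{and}\quad QT=kT,\qquad\text{where }k=(n+3)\eps-4.
$$
These conditions force $k>0$.
\end{proposition}

\begin{proof}
By \eqref{eq:structure}, $\nabla^N_X\varphi T=-A_XT+g(X,T)\xi$. We
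differentiate again, in a frame which is geodesic at the point
considered. Since $A$ and $T$ are parallel,
$$
\sum_i\nabla^N_{X_i}\nabla^N_{X_i}\varphi T
=-\sum_i\big(\varphi A_i^2T+g(X_i,T)\varphi X_i\big)=-\varphi(QT+T).
$$
By \eqref{eq:RN},
$R^N(X_i,\varphi T)X_i=-\eps\varphi T-3(\eps-1)g(X_i,T)\varphi X_i$,
and the sum over $i$ is $-(k+1)\varphi T$. Hence
$\tau_2=\varphi(kT-QT)$. Finally, if $QT=kT$ and $T\neq0$, then
$k|T|^2=|A_T|^2$, which is positive because $\trace A_T=|T|^2$.
\end{proof}

\section{The classification in $N^7(c)$}

From now on $n=3$, so that $k=\frac{3c+1}{2}$. By Proposition
\ref{prop:bih}, proper-biharmonic examples require $c>-\frac13$, and
in particular $\eps>0$. We first determine the shape operators.

\begin{proposition}\label{prop:form}
Let $M^3$ be a non-minimal integral $\mathcal{C}$-parallel
submanifold of $N^7(c)$, $c>-3$. There are constants $\lambda<0$,
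$\alpha$, $\gamma$, $\delta$ and, near each point, an orthonormal
frame $\{X_1,X_2,X_3\}$ in which
\begin{equation}\label{eq:form}
A_1=\begin{pmatrix}\lambda_1&0&0\\0&\lambda&0\\0&0&\lambda\end{pmatrix},\quad
A_2=\begin{pmatrix}0&\lambda&0\\\lambda&\alpha&0\\0&0&\gamma\end{pmatrix},\quad
A_3=\begin{pmatrix}0&0&\lambda\\0&0&\gamma\\\lambda&\gamma&\delta\end{pmatrix},
\end{equation}
where $\lambda_1=(\lambda^2-\eps)/\lambda$, and one of the following
holds.

\noindent\textbf{Case I.} $M$ is flat, the frame is parallel,
$\eps+\lambda^2+\alpha\gamma-\gamma^2=0$, and
\begin{equation}\label{eq:ineq}
-\sqrt\eps<\lambda<0,\qquad0<\alpha\leq\lambda_1,\qquad
0\leq\delta\leq\alpha,\qquad\alpha>2\gamma.
\end{equation}

\noindent\textbf{Case II.} $\alpha=\gamma=\delta=0$, the field $X_1$
is parallel, and $M$ is locally the product of an $X_1$-curve and a
surface of constant curvature $\eps+\lambda^2$.
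\end{proposition}

\begin{proof}
By \eqref{eq:gauss}, parallel transport preserves sectional
curvatures. Thus the curvature tensor $R$ of $M$ vanishes either
everywhere or nowhere.

\textit{Suppose that $M$ is not flat.} The unit field $X_1=T/|T|$ is
parallel, so $M$ is locally the product of a line and a surface of
non-zero curvature. If $X_2,X_3$ is an orthonormal frame of
$X_1^\perp$, then $R(X_2,X_3)$ is a non-zero multiple of the
infinitesimal rotation about $X_1$. From $\nabla S=0$ we get
$R(X_2,X_3)\cdot S=0$, so $S$ is invariant under all rotations about
$X_1$. The rotation through $\pi$ shows that
$$
S(X_1,X_1,Y)=0,\qquad S(Y,Z,W)=0\qquad\text{for }Y,Z,W\perp X_1,
$$
and the invariant symmetric form $S(X_1,\cdot,\cdot)$ on $X_1^\perp$
must be a multiple $\lambda g$ of the metric. This is
\eqref{eq:form} with $\alpha=\gamma=\delta=0$. The eigenvalues
$\lambda_1$ and $\lambda$ are constant because $A_1$ is parallel. By
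\eqref{eq:gauss},
$$
0=K(X_1,X_2)=\eps+\lambda_1\lambda-\lambda^2,\qquad
K(X_2,X_3)=\eps+\lambda^2.
$$
The first equation gives $\lambda\neq0$ and the value of
$\lambda_1$. Replacing $X_1$ by $-X_1$ if necessary, we have
$\lambda<0$, and we are in Case II.

\textit{Suppose that $M$ is flat.} It suffices to find the basis at
one point and then use parallel transport. Let $X_1$ maximize
$f(u)=S(u,u,u)$ among unit vectors. As $f$ is odd and not
identically zero, $\lambda_1=f(X_1)>0$. For a unit vector
$Y\perp X_1$, the first and second derivatives of
$f(\cos t\,X_1+\sin t\,Y)$ at $t=0$ give
\begin{equation}\label{eq:max}
S(X_1,X_1,Y)=0,\qquad2S(X_1,Y,Y)\leq f(X_1).
\end{equation}
Hence $A_1X_1=\lambda_1X_1$. If $A_1Y=\mu Y$, then
$\mu\leq\lambda_1/2$ and
$$
0=K(X_1,Y)=\eps+\lambda_1\mu-\mu^2.
$$
The roots of this quadratic have sum $\lambda_1$ and product
$-\eps<0$, so $\mu$ is the negative root, which we call $\lambda$.
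Thus $A_1=\lambda I$ on $X_1^\perp$, and
$\lambda_1=(\lambda^2-\eps)/\lambda>0$ gives $\lambda^2<\eps$.

Next let $X_2$ maximize $f$ on the unit circle of $X_1^\perp$, and
complete the basis so that $f(X_3)\geq0$. Put $\alpha=f(X_2)$,
$\gamma=S(X_2,X_3,X_3)$ and $\delta=f(X_3)$. Then
$0\leq\delta\leq\alpha\leq\lambda_1$ and, as in \eqref{eq:max},
$S(X_2,X_2,X_3)=0$ and $2\gamma\leq\alpha$. This proves
\eqref{eq:form}, and $K(X_2,X_3)=0$ reads
$$
\gamma(\gamma-\alpha)=\eps+\lambda^2>0.
$$
Since $\gamma\leq\alpha/2\leq\alpha$, we get $\gamma<0$, and so
$\alpha>2\gamma$. As $\gamma\neq0$, the function $f$ does not vanish
identically on $X_1^\perp$, whence $\alpha>0$.
\end{proof}

We come to the main result. As in \cite{FO}, the frame and the
constants in its first item are those of \eqref{eq:form}.

\begin{theorem}[\cite{FO,S3}]\label{thm:main}
Let $M^3$ be an integral $\mathcal{C}$-parallel submanifold of
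$N^7(c)$. Then $M$ is proper-biharmonic precisely in the following
two situations.
\begin{enumerate}
\item $c>-\frac13$, $M$ is flat, and in a local parallel orthonormal
frame its shape operators are \eqref{eq:form}, with constants
satisfying \eqref{eq:ineq}, $\lambda^2\neq\eps/3$ and
\begin{equation}\label{eq:system}
\begin{cases}
(3\lambda^2-\eps)\big(3\lambda^4-2(c+1)\lambda^2+\eps^2\big)
+\lambda^4\big((\alpha+\gamma)^2+\delta^2\big)=0\\
(\alpha+\gamma)\big(5\lambda^2+\alpha^2+\gamma^2-\frac{7c+5}{4}\big)
+\gamma\delta^2=0\\
\delta\big(5\lambda^2+\delta^2+3\gamma^2+\alpha\gamma-\frac{7c+5}{4}\big)=0\\
\eps+\lambda^2+\alpha\gamma-\gamma^2=0.
\end{cases}
\end{equation}
Locally, $M$ is then the product of the following curves of $N$:
\begin{itemize}
\item the $X_1$-curve, a helix with
$\kappa_1=\frac{\lambda^2-\eps}{\lambda}$ and $\kappa_2=1$;
\item the $X_2$-curve, a helix of order $4$ with
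$\kappa_1=\sqrt{\lambda^2+\alpha^2}$,
$\kappa_2=\frac{\alpha}{\kappa_1}\sqrt{\lambda^2+1}$ and
$\kappa_3=-\frac{\lambda}{\kappa_1}\sqrt{\lambda^2+1}$;
\item the $X_3$-curve, with
$\kappa_1=\sqrt{\lambda^2+\gamma^2+\delta^2}$, which is a circle if
$\delta=0$, and otherwise a helix of order $4$ with
$\kappa_2=\frac{\delta}{\kappa_1}\sqrt{\lambda^2+\gamma^2+1}$ and
$\kappa_3=\frac{\kappa_2}{\delta}\sqrt{\lambda^2+\gamma^2}$.
\end{itemize}

\item $c\geq\frac{-7+8\sqrt3}{13}$ and $M$ is locally a Riemannian
product $\Gamma\times\bar M^2$, where $\bar M^2$ is a
$\mathcal{C}$-parallel surface of $N$, locally isometric to the
sphere of radius $(\lambda^2+\eps)^{-1/2}$, with $\lambda<0$ and
\begin{equation}\label{eq:lambda}
\lambda^2=\begin{cases}
\frac{4c+4\pm\sqrt{13c^2+14c-11}}{12}&\text{if }c\neq1\\
1&\text{if }c=1.
\end{cases}
\end{equation}
The curve $\Gamma$ is a helix with
$\kappa_1=\big|\frac{\lambda^2-\eps}{\lambda}\big|$ and $\kappa_2=1$
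if $c\neq1$, and a geodesic of $N$ if $c=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Whenever the shape operators have the form \eqref{eq:form}, formulas
\eqref{eq:TQ} give
$$
T=\begin{pmatrix}\frac{3\lambda^2-\eps}{\lambda}\\
\alpha+\gamma\\\delta\end{pmatrix},\qquad
Q=\begin{pmatrix}
\lambda_1^2+2\lambda^2&\lambda(\alpha+\gamma)&\lambda\delta\\
\lambda(\alpha+\gamma)&2\lambda^2+\alpha^2+\gamma^2&\gamma\delta\\
\lambda\delta&\gamma\delta&2\lambda^2+2\gamma^2+\delta^2
\end{pmatrix}.
$$
Since $k+2\eps=2(c+1)$ and $k+\eps=\frac{7c+5}{4}$, the three
components of $QT-kT=0$, the first one multiplied by $\lambda^3$,
are the first three equations of \eqref{eq:system}. If
$\lambda^2\neq\eps/3$, then $T\neq0$. If $\lambda^2=\eps/3$, the
first equation forces $T=0$. By Proposition \ref{prop:bih}, such a
submanifold is therefore proper-biharmonic if and only if these
three equations hold and $\lambda^2\neq\eps/3$.

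A proper-biharmonic $M$ has $c>-\frac13$, so it falls under
Proposition \ref{prop:form}.

\smallskip
\noindent\textbf{Case I.} The criterion just obtained shows that the
conditions in (1) are necessary and sufficient.

\smallskip
\noindent\textbf{Case II.} Here the criterion becomes
\begin{equation}\label{eq:quadratic}
3\lambda^4-2(c+1)\lambda^2+\eps^2=0,\qquad\lambda^2\neq\eps/3.
\end{equation}
This quadratic in $\lambda^2$ has positive roots exactly when
$c+1\geq\sqrt3\,\eps$, that is, when $c\geq\frac{-7+8\sqrt3}{13}$.
Each of the numbers $\eps/3$ and $\eps$ is a root if and only if
$c=1$. This gives \eqref{eq:lambda} and shows that $\lambda_1=0$
precisely for $c=1$.

Conversely, let $M$ be locally isometric to a product as in (2). The
non-flat part of the proof of Proposition \ref{prop:form} applies,
with $X_1$ the parallel unit field tangent to $\Gamma$. It gives
\eqref{eq:form} with $\alpha=\gamma=\delta=0$, and with the same
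$\lambda$, because the curvature of $\bar M^2$ determines
$\lambda^2$. Thus \eqref{eq:quadratic} holds and $M$ is
proper-biharmonic.

\smallskip
\noindent\textbf{The factors.} It remains to read their geometry
from \eqref{eq:structure}. In both cases, along an $X_1$-curve,
$$
X_1'=\lambda_1\varphi X_1,\qquad(\varphi X_1)'=-\lambda_1X_1+\xi,
\qquad\xi'=-\varphi X_1.
$$
This is a geodesic if $\lambda_1=0$, and otherwise a helix with
curvatures $|\lambda_1|$ and $1$.

In Case II the second fundamental form of $\bar M^2$ in $N$ is
$\lambda g(\cdot,\cdot)\varphi X_1$. It is parallel, since
$\nabla^N_Y\varphi X_1=-\lambda Y$ for $Y$ tangent to $\bar M^2$. In
particular $\bar M^2$ is $\mathcal{C}$-parallel.

In Case I, each of $X=X_2$ and $X=X_3$ satisfies
$$
A_XX=\sigma X+\nu Y,\qquad A_XY=\nu X,
$$
with $\nu>0$ and a parallel unit field $Y\perp X$. Indeed, we take
$\sigma=\alpha$, $\nu Y=\lambda X_1$ for $X_2$, and $\sigma=\delta$,
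$\nu Y=\lambda X_1+\gamma X_2$ for $X_3$. Put $s=\sqrt{1+\nu^2}$ and
$W=(\xi-\nu Y)/s$. Along an $X$-curve,
$$
X'=\sigma\varphi X+\nu\varphi Y,\quad(\varphi X)'=-\sigma X+sW,\quad
(\varphi Y)'=-\nu X,\quad W'=-s\varphi X.
$$
Hence $\kappa_1=\sqrt{\sigma^2+\nu^2}$, and the orthonormal fields
$$
X,\qquad\frac{\sigma\varphi X+\nu\varphi Y}{\kappa_1},\qquad W,\qquad
\frac{\sigma\varphi Y-\nu\varphi X}{\kappa_1}
$$
satisfy the Frenet equations with $\kappa_2=\sigma s/\kappa_1$ and
$\kappa_3=\nu s/\kappa_1$, the curve being a circle when $\sigma=0$.
These are the values in (1).
\end{proof}

\begin{remark}\label{rem:compare}
Item (1) agrees with the first case of \cite[Theorem 4.2]{FO}. Item
(2) differs from the second case of that theorem only by the
corrections found in \cite{S3}. The value $c=1$ and, for $c>1$, the
plus sign in \eqref{eq:lambda} are omitted in \cite{FO}; they do
occur, as the next section shows. The subcase $c=\frac59$, listed
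separately in \cite{FO}, is the root $\lambda^2=\frac49$ of
\eqref{eq:quadratic}. Its radius is $\frac{\sqrt3}{2}$, and its
curvature $\kappa_1$ is $\frac23$ rather than $\frac1{\sqrt2}$.
\end{remark}

\section{Explicit equations in the $7$-sphere}

Let $(\varphi_0,\xi_0,\eta_0,g_0)$ be the canonical structure of the
unit sphere $\mathbb{S}^7\subset\mathbb{C}^4$, with $\xi_0=-\ii z$.
For $c>-3$ put $a=1/\eps$. The complete simply connected $N^7(c)$ is
the sphere $\mathbb{S}^7(c)$ with the structure
$$
\varphi=\varphi_0,\quad\xi=\xi_0/a,\quad\eta=a\eta_0,\quad
g=ag_0+a(a-1)\eta_0\otimes\eta_0,
$$
and the Levi-Civita connections of $g$ and $g_0$ differ by
$(1-a)(\eta_0\otimes\varphi+\varphi\otimes\eta_0)$ (see
\cite{T1,T2}). This tensor vanishes on pairs of vectors in
$\ker\eta$. By \eqref{eq:structure}, the position vector of an
integral submanifold $M^3$ thus satisfies
\begin{equation}\label{eq:hess}
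\Hess x(X,Y)=\ii\,dx(A_XY)-\eps g(X,Y)x.
\end{equation}
Along any curve this is a linear differential equation for the
unitary frame $\{x,\sqrt a\,dx(X_i)\}$. Hence the metric and the
shape operators determine $x$ up to a unitary transformation, and we
only have to exhibit a model for each case of Proposition
\ref{prop:form}.

\smallskip
\noindent\textbf{The flat models.} Let
$w_1,\dots,w_4\in\mathbb{R}^3$ satisfy $\langle w_i,w_j\rangle=-\eps$
for $i\neq j$, and put $r_j=(1+a|w_j|^2)^{-1/2}$. The matrix with
rows $r_j(1,\sqrt a\,w_j)$ is orthogonal, and its columns give
\begin{equation}\label{eq:columns}
\sum r_j^2=1,\qquad\sum r_j^2w_j=0,\qquad\sum r_j^2\,w_j\otimes w_j=\eps I.
\end{equation}
These relations say that
\begin{equation}\label{eq:flat}
x(p)=\big(r_je^{\ii\langle w_j,p\rangle}\big)_{j=1}^4
\end{equation}
is an integral isometric immersion of $\mathbb{R}^3$ in
$\mathbb{S}^7(c)$, with image
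$$
M_r=\Big\{(r_je^{\ii\theta_j})_{j=1}^4:\ \theta\in\mathbb{R}^4,\
\sum r_j^2\theta_j=0\Big\}.
$$
These are the weighted Clifford immersions of \cite{LX}. Every unit
vector $r$ with positive entries occurs, being the first column of
an orthogonal matrix. Translations of $\mathbb{R}^3$ act on $x$ by
unitary maps, so $S$ is constant and $M_r$ is
$\mathcal{C}$-parallel. Equation \eqref{eq:hess} reads
\begin{equation}\label{eq:Aw}
A_{w_j}=w_j\otimes w_j-\eps I,\qquad j=1,\dots,4,
\end{equation}
and this determines $A$, since the $w_j$ span $\mathbb{R}^3$.

Given the constants of Case I, let $\rho_1>0>-\rho_2$ be the roots
of $\rho^2-\delta\rho=\gamma(2\gamma-\alpha)$ and take
$$
w_1=(-\eps/\lambda,0,0),\quad w_2=(\lambda,\alpha-\gamma,0),\quad
w_3=(\lambda,\gamma,\rho_1),\quad w_4=(\lambda,\gamma,-\rho_2).
$$
From $\eps+\lambda^2=\gamma(\gamma-\alpha)$ we get
$\langle w_i,w_j\rangle=-\eps$ for $i\ne j$. The matrices
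\eqref{eq:form} satisfy \eqref{eq:Aw}. This is immediate for $w_1$,
while for a vector $(\lambda,b,\rho)$ it means that
$$
\rho(b-\gamma)=0,\qquad
b^2-\alpha b=\rho^2-\delta\rho-\gamma b=\eps+\lambda^2,
$$
which holds for $w_2,w_3,w_4$. Thus \eqref{eq:flat} parametrizes
Case I. Up to the signs of $p$ and of the first coordinate, it is
the formula in \cite[Theorem 5.1]{FO}.

\smallskip
\noindent\textbf{The non-flat models.} For $\lambda<0$,
$u\in\mathbb{R}$ and $y\in\mathbb{S}^2\subset\mathbb{R}^3$, let
\begin{equation}\label{eq:nonflat}
x(u,y)=\frac{1}{\sqrt{\lambda^2+\eps}}
\Big(|\lambda|e^{-\ii\eps u/\lambda},\ \sqrt\eps\,e^{\ii\lambda u}y\Big).
\end{equation}
This is the immersion of \cite{S2,S3}, with $u$ rescaled. It is
integral, with induced metric $du^2+|dy|^2/(\lambda^2+\eps)$. For
$Y,Z$ tangent to $\mathbb{S}^2$, differentiation gives
\begin{gather*}
x_{uu}=\ii\lambda_1x_u-\eps x,\qquad
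\Hess x(\partial_u,Y)=\ii\lambda\,dx(Y),\\
\Hess x(Y,Z)=g(Y,Z)(\ii\lambda x_u-\eps x).
\end{gather*}
By \eqref{eq:hess} its shape operators are those of Case II, with
$X_1=\partial_u$. They are built from $g$ and the parallel field
$X_1$, so $\nabla S=0$.

\smallskip
With these models the system \eqref{eq:system} can be eliminated
from the classification.

\begin{theorem}\label{thm:sphere}
Locally and up to unitary transformations, the $3$-dimensional
proper-biharmonic integral $\mathcal{C}$-parallel submanifolds of
$\mathbb{S}^7(c)$ are exactly
\begin{enumerate}
\item the submanifolds $M_r$ with $(r_1^2,\dots,r_4^2)$ proportional
to
$$
(t,1,1,1),\ \text{ where }\ t+\frac3t=\frac{8(c+1)}{c+3},
$$
or to
$$
(t,t,1,1),\ \text{ where }\ 2t+\frac2t=\frac{8(c+1)}{c+3},
$$
with $t>0$ and $t\neq1$;
\item the immersions \eqref{eq:nonflat}, with
$c\geq\frac{-7+8\sqrt3}{13}$ and $\lambda$ given by
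\eqref{eq:lambda}.
\end{enumerate}
\end{theorem}

\begin{proof}
The non-flat case follows from Theorem \ref{thm:main}, so we must
decide when $M_r$ is proper-biharmonic. Put $q_j=r_j^{-2}$, so that
$|w_j|^2=\eps(q_j-1)$. By \eqref{eq:TQ} and \eqref{eq:Aw},
$g(T,w_j)=\eps(q_j-4)$ and
$$
g(QT,w_j)=S(T,w_j,w_j)-\eps|T|^2=\eps(q_j-2)\,g(T,w_j)-\eps|T|^2.
$$
Since $k=\eps(6-4a)$, we obtain
$$
g(QT-kT,w_j)=\eps^2(q_j-4)(q_j-8+4a)-\eps|T|^2.
$$
By \eqref{eq:columns}, a vector vanishes if and only if it has the
same inner product with all four $w_j$. Hence $M_r$ is minimal
exactly when all $q_j$ are equal, and biharmonic exactly when
$q_j^2-(12-4a)q_j$ does not depend on $j$. It is therefore
proper-biharmonic if and only if the $q_j$ take exactly two values,
whose sum is $12-4a$.

If the $r_j^2$ are proportional to $t\neq1$, taken $m\in\{1,2\}$
times, and $1$, taken $4-m$ times, that sum is $(mt+4-m)(1+1/t)$.
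The condition becomes $mt+(4-m)/t=8-4a=\frac{8(c+1)}{c+3}$.
\end{proof}

For $t>0$ we have $t+3/t\geq2\sqrt3$, with equality at $t=\sqrt3$,
and $2t+2/t>4$ if $t\neq1$. This gives the following.

\begin{corollary}
Flat examples, like non-flat ones, exist in $\mathbb{S}^7(c)$ if and
only if $c\geq\frac{-7+8\sqrt3}{13}$, and those of type $(t,t,1,1)$
exist if and only if $c>1$. For $c=1$ the only examples are $M_r$
with $(r_j^2)=(\frac12,\frac16,\frac16,\frac16)$, as in \cite{FO},
and $x(u,y)=\frac1{\sqrt2}(e^{\ii u},e^{-\ii u}y)$, as in \cite{S3}.
\end{corollary}

\begin{remark}
The union of the $\xi$-orbits through $M_r$ is a product of four
circles. For such products in the canonical sphere, and for their
projections to the complex projective space, conditions on the radii
equivalent to biharmonicity were obtained by Zhang \cite{Z}. The
first item of Theorem \ref{thm:sphere} is their analogue for the
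integral submanifolds $M_r$ of $\mathbb{S}^7(c)$.
\end{remark}

\end{document}
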